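# Axial instability of the looped band structure of Bose-Einstein condensates in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the stability of the swallowtail loop of a Bose-Einstein condensate in a double-well lattice of tubes. Planar mean-field calculations predict stable loop states, and their observed decay has been read as a sign of correlations beyond mean field. We show that mean-field theory itself makes the loop unstable once motion along the tubes is included. In the tight-binding model, every state on top of the loop has a perturbation with e-folding time at most $2\hbar/J+4\hbar/U$, where $J$ is the tunneling and $U$ the interaction energy. This holds at every quasimomentum and staggered offset. At the band edge we find the largest growth rate in closed form, and the exact condition under which a third lattice restores stability. For lattice potentials of arbitrary depth we prove that the band-edge loop state is unstable and that stable states on its sheet have measure zero.

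---

Interactions can make the Bloch band of a Bose-Einstein condensate (BEC) multivalued, folding it into a "swallowtail" loop [1,2]. In a simple lattice this takes very strong interactions. In a double-well lattice the interaction energy need only exceed the offset between neighboring wells [3,4]. Loop states are excited states, so their usefulness depends on how fast they decay.

Hui *et al.* [4] computed the Bogoliubov spectrum of the two-dimensional double-well lattice and found regions of dynamical stability on top of the loop. Koller *et al.* [5] prepared loop states and saw them decay in about a millisecond, four times faster than a state of the excited band. They suggested inhomogeneity and correlations beyond mean field as causes, and left open the role of transverse motion and of a third lattice. Both stability calculations were confined to the lattice plane, while the experimental sites are long tubes.

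Free directions are known to open decay channels in moving [6] and driven [7,8] lattices, and to set golden-rule lifetimes in excited bands [9,10]. They also destabilize solitons [11] and periodic waves without a lattice [12]. The general criterion of Rousset and Tzvetkov [11] requires the energy to have exactly one negative direction, whereas the top of the double-well loop has two.

Here, we show that axial motion removes the stability predicted in Refs. [4,5], with no appeal to correlations. We bound the growth rate from below over the whole top of the loop, compute it exactly at the band edge, and determine how much axial confinement is needed to suppress it. Complete derivations are given in the Supplement.

We set $\hbar=1$ and begin with the Gross-Pitaevskii (GP) equation for a square array of uniform tubes with unit spacing,

$$
i\partial_t\psi_j=\Big(-\frac{\partial_z^2}{2m}\mp\frac{\Delta}{2}+g_1|\psi_j|^2\Big)\psi_j-J\sum_{l\ \mathrm{n.n.}\ j}\psi_l . \tag{1}
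$$

The upper sign applies on sublattice $A$, the lower on $B$, and $J,\Delta,g_1>0$. A Bloch state of quasimomentum $\mathbf q$ has interaction energies $U_A$ and $U_B$ on the two sublattices. We define

$$
U=U_A+U_B,\qquad T(\mathbf k)=2J(\cos k_x+\cos k_y),\qquad K=T(\mathbf q).
$$

A loop exists when $U^{2/3}>\Delta^{2/3}+|2K|^{2/3}$ [4]. Following Ref. [5], we write G for the lowest state at given $\mathbf q$, L for the top of the loop, and E for the excited band. At the band edge $X=(\pi/2,\pi/2)$, the L state occupies only the $A$ tubes and the E state only the $B$ tubes.

The growth rate $\Gamma$ is the supremum of $\mathrm{Im}\,\omega$ over all Bogoliubov modes. These have planar momentum $\mathbf p$ and axial kinetic energy $\kappa=k_z^2/2m$. A state is stable if $\Gamma=0$.

Our first result is that **every Bloch state of Eq. (1) other than G is unstable, and every L state obeys**

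$$
\Gamma\ \ge\ \frac{JU}{2(U+2J)} . \tag{2}
$$

The bound is independent of $\mathbf q$ and $\Delta$. Once $U\gtrsim J$, no choice of offset or density makes the e-folding time longer than a few tunneling times.

At $X$ the rate can be found exactly. Let $D=U-\Delta$ for L and $D=U+\Delta$ for E, and put $R=D(D+2U)$. Then $\Gamma\le\Gamma_X$, where

$$
\Gamma_X^2=\frac18\left[\sqrt{(R+64J^2)^2+256J^2U^2}-R-64J^2\right], \tag{3}
$$

and **$\Gamma=\Gamma_X$ whenever $D^3\ge32J^2(U-D)$**. This condition always holds for E. For L it holds throughout the region where the planar tight-binding theory predicts stability. The fastest mode has

$$
\mathbf p=(\pi/2,\pi/2),\qquad \kappa=\frac{D^2-4\Gamma_X^2}{2(U+D)} .
$$

Taking $\Delta\to0$ in Eq. (3) shows that the order $\min(J,U)$ of the bound (2) cannot be improved.

The mechanism is a pair process. The empty tubes lie an energy $D$ below the chemical potential. Two condensate atoms can therefore turn into a phonon on the occupied sublattice and an atom on the empty one, with opposite axial momenta. The axial continuum always supplies the resonance.

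The golden-rule rate for such a process is of order $J^2$ [10]. The Bose-stimulated growth is of first order, $\Gamma_X\simeq4JU/\sqrt R$ for small $J$. Since $\Gamma_X$ decreases with $D$, the L state is more unstable than the higher-lying E state whenever Eq. (3) is attained.

We can compare with the band-edge data of Ref. [5], taken at depth $10.6\,E_R$ and $\Delta/h=0.7$ kHz. A standard fit [13] gives $J/h\approx60$ Hz. The Wannier overlap factor of about 4 quoted in Ref. [5] gives $U/h=1.24$ kHz. A harmonic-well estimate of that factor is $\pi\sqrt{10.6}\approx10$, so we also evaluate Eq. (3) with $U$ doubled.

| | L (ms$^{-1}$) | E (ms$^{-1}$) | L in planar tight-binding theory |
|---|---|---|---|
| Eq. (3), $U/h=1.24$ kHz | 1.3 | 0.63 | unstable |
| Eq. (3), $U/h=2.5$ kHz | 1.1 | 0.73 | stable |
| Measured decay [5] | 0.84(8) | 0.21(3) | |

The planar prediction depends on the calibration of $U$, while Eq. (3) hardly does. It gives the measured order of magnitude and ordering with no fitted parameter. We claim no closer agreement, because a linear growth rate and a fitted visibility decay rate are different quantities.

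We next add a third lattice, with tunneling $J_z$ in a single axial band. This restricts $\kappa$ to $[0,W]$ with $W=4J_z$. Writing $S=2U-\Delta$, **the L state at $X$ is stable if and only if**

$$
\Delta+2W\ \le\ \frac{U^2S-8JU\sqrt{R+64J^2}}{S^2+64J^2}. \tag{4}
$$

At $W=0$ this becomes $(U-\Delta)^3\ge64J^2(U+\Delta)$, the planar criterion of Ref. [4] in our normalization. Equation (4) always requires $J_z<U/16$. For $U/h=2.5$ kHz it requires $J_z/h\lesssim64$ Hz, so the axial tunneling must be reduced to about its in-plane value. Off the zone boundary the L state of Eq. (1) has a $\kappa=0$ mode growing at rate at least $|K|$, which no axial lattice removes.

The instability does not depend on translation invariance along the tubes. In a harmonic axial trap with levels $\varepsilon_n$, define $U=\mu+\Delta/2$ and $D=U-\Delta>0$, where $\mu$ is the chemical potential. If $D$ is not itself a level, the L state at $X$ is unstable whenever some level satisfies

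$$
D<\varepsilon_n<\tfrac12D+\sqrt{\tfrac14D^2+16J^2}. \tag{5}
$$

Every sufficiently weak trap has such a level. This sufficient condition does not settle the 100 Hz trap of Ref. [5], for which the window is 30–90 Hz wide.

Nor does the instability depend on the tight-binding approximation. Consider the continuum GP equation with coupling $g>0$, any bounded periodic potential $V(x,y)$, and free motion along $z$. For a Bloch state $\psi$, let

$$
H=-\nabla_{xy}^2/2m+V+g|\psi|^2-\mu .
$$

We call a connected real-analytic family of Bloch states a *sheet* if, along it, the second variation of $E-\mu N$ at fixed $\mathbf q$ has no zero mode except the global phase. Then:

**(a)** Every real Bloch state that changes sign is unstable.

**(b)** Suppose a sheet contains a real state for which the lowest eigenvalue of $H$, at that state's quasimomentum, is negative and simple. Then the stable states on the sheet have measure zero.

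The band-edge loop state of the lattice used in Refs. [4,5] meets the conditions on the real state in both (a) and (b), at any depth. No open region of stability survives on its sheet.

Mean-field theory therefore already predicts fast decay of the loop, and that decay alone is not evidence for correlations. Our results concern linear stability. They do not describe saturation or the measured G rate, and (b) leaves room for exceptional stable states. They suggest two tests: the decay products should first appear at the axial momentum given below Eq. (3), and an axial lattice should turn off the band-edge instability at the threshold (4).

## Supplement

### Lattice and Bloch states

Insert $\psi_j=e^{-i\mu t+i\mathbf q\cdot\mathbf r_j}\phi_{A,B}$ into Eq. (1), with $U_{A,B}=g_1|\phi_{A,B}|^2$. Stationarity reads $H(\mathbf q)\phi=0$, where

$$
H(\mathbf k)=\begin{pmatrix}\alpha&-T(\mathbf k)\\-T(\mathbf k)&\beta\end{pmatrix},\qquad
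\alpha=U_A-\frac\Delta2-\mu,\quad \beta=U_B+\frac\Delta2-\mu .
$$

Call the other eigenvalue of $H(\mathbf q)$ $-w$. Any state $\chi$ with the same $\mathbf q$ and norm as a stationary state $\psi$ satisfies

$$
E[\chi]-E[\psi]=\langle\chi,H\chi\rangle+\frac g2\int\big(|\chi|^2-|\psi|^2\big)^2, \tag{S1}
$$

with a sum over sites and $g\to g_1$ on the lattice. Hence $w\le0$ gives a G state, and all other states have $w>0$.

For $w>0$ the vector $\phi$ can be taken real. Write $U_A=U\cos^2(\theta/2)$, $U_B=U\sin^2(\theta/2)$ and $c=\cos\theta$. Since $H(\mathbf q)$ is $-w$ times the projector orthogonal to $\phi$,

$$
\alpha=-w\sin^2\tfrac\theta2,\quad \beta=-w\cos^2\tfrac\theta2,\quad |K|=\tfrac12w\sin\theta,\quad \Delta=(U-w)c .
$$

For $K\ne0$ this gives $U=\Delta/\cos\theta+2|K|/\sin\theta$. There is one root with $\theta>\pi/2$, the E state. On $(0,\pi/2)$ the right side is convex and has two roots when the loop exists.

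The energy per particle is $-\Delta c/2+U(1+c^2)/4+|K|\sin\theta$. The smaller root is its local maximum and is the L state. The right side is decreasing at that root, which yields

$$
c>0,\qquad 0<w<U,\qquad U\sin^2\theta\le w\qquad\text{(L states)}. \tag{S2}
$$

For $K=0$ the L state has $\theta=0$ and $w=U-\Delta$, so Eq. (S2) still holds.

### Bogoliubov analysis

With $\hat U=\mathrm{diag}(U_A,U_B)$, the Bogoliubov equations are

$$
\begin{aligned}
\omega u&=[H(\mathbf q+\mathbf p)+\kappa+\hat U]u+\hat Uv,\\
-\omega v&=[H(\mathbf q-\mathbf p)+\kappa+\hat U]v+\hat Uu .
\end{aligned}
$$

They simplify when $T(\mathbf q-\mathbf p)=\eta\,T(\mathbf q+\mathbf p)$ with $\eta=\pm1$. We write $T=|T(\mathbf q+\mathbf p)|$. Suitable choices of $\mathbf p\in\{0,\pi\}^2$ and $\mathbf p\in\{\pm\pi/2\}^2$ give, respectively,

$$
\begin{aligned}
\eta=+1:&\quad T=T_+=2J(|\cos q_x|+|\cos q_y|),\\
\eta=-1:&\quad T=T_-=2J(|\sin q_x|+|\sin q_y|).
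\end{aligned}
$$

Note that $T_++T_-\ge4J$.

Replace $v_B$ by $\eta v_B$. Then $\omega(u+v)=L_1(u-v)$ and $\omega(u-v)=L_2(u+v)$, so $\omega^2$ is an eigenvalue of $L_1L_2$. Up to an irrelevant sign of $T$,

$$
L_{1,2}=\tfrac12(\rho\mp a)+\tfrac12(S\mp b)\sigma_z-T\sigma_x . \tag{S3}
$$

Here $\rho=2\kappa+U-w$ and $S=(U+w)c$. The pair $(a,b)$ equals $(U,Uc)$ for $\eta=+1$ and $(Uc,U)$ for $\eta=-1$. We use two tests for growth.

*Purely growing modes.* This is the counting argument of Ref. [14]. Let $L_1,L_2$ be self-adjoint and bounded below, with discrete spectra and bounded difference, and let $L_2$ be invertible. Write $n(\cdot)$ for the number of negative eigenvalues.

A null vector of $M(s)=L_1+sL_2^{-1}$ gives a mode with $\omega^2=-s$. All eigenvalues of $L_2+sL_2^{-1}$ have modulus at least $2\sqrt s$, so $n(M(s))=n(L_2)$ for large $s$. If $n(M(s_0))>n(L_2)$ for some $s_0\ge0$, an eigenvalue of $M(s)$ must therefore cross zero at some $s>s_0$. Two consequences follow:

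- The inequality $n(L_1)>n(L_2)$ implies instability.
- Let $\lambda_1,\lambda_2$ be the lowest eigenvalues of $L_1,L_2$ at $\kappa=0$. If $\lambda_1+\kappa<0<\lambda_2+\kappa$ for some $\kappa\ge0$, testing $M(s)$ on the lowest eigenvector of $L_1$ gives

$$
\Gamma^2\ge|\lambda_1+\kappa|\,(\lambda_2+\kappa). \tag{S4}
$$

*Oscillating modes.* Let $\omega_1^2,\omega_2^2$ be the eigenvalues of the $2\times2$ matrix $L_1L_2$. The numbers $-(\omega_1\pm\omega_2)^2$ are the roots of

$$
F(\gamma)=\gamma^2+2\gamma\,\mathrm{tr}L_1L_2+(\mathrm{tr}L_1L_2)^2-4\det L_1L_2 .
$$

From Eq. (S3),

$$
F(\gamma)=\gamma^2+\gamma(\rho^2+S^2-a^2-b^2+4T^2)+(\rho S-ab)^2+4T^2(\rho^2-b^2). \tag{S5}
$$

If $F(\gamma_0)<0$ for some $\gamma_0\ge0$, there is a root $\gamma>\gamma_0$. Then $\omega_1+\omega_2$ or $\omega_1-\omega_2$ equals $\pm i\sqrt\gamma$, so $\Gamma>\sqrt{\gamma_0}/2$.

### Growth rate on the loop

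Choose $\kappa=w^2/[2(U+w)]$ and set $r=U/(U+w)$. Then $\rho=Ur$ and $\rho S=ab$, so

$$
F(\gamma)=\gamma^2+\gamma\left[\frac{U^2(c^2-r^2)(1-r^2)}{r^2}+4T^2\right]-4T^2(b^2-U^2r^2). \tag{S6}
$$

For $\eta=-1$ we have $b=U$, so $F(0)<0$ whenever $T_->0$.

If $T_-=0$, take $\eta=+1$ with $T=4J$. At $\kappa=0$ we have $\mathrm{tr}L_1=-w<0$, so $\lambda_1<0$. Also $L_2=L_1+2\hat U$, and the lowest eigenvector of $L_1$ has no vanishing component, so $\lambda_2>\lambda_1$. Equation (S4) then applies. Thus every state with $w>0$ is unstable.

We now prove Eq. (2). Choose the $\eta$ with the larger $T$, so that $T\ge2J$, and put $\ell=UT/(U+T)$. It suffices to show $\Gamma\ge\ell/4$. Three kinds of mode are needed.

First, $\mathbf p=(-q_y,\pi-q_x)$ gives $T(\mathbf q\pm\mathbf p)=0$, so the sublattices decouple. At $\kappa=0$ the $A$ mode has $\omega^2=\alpha(\alpha+2U_A)$. Equation (S2) gives $\alpha+2U_A\ge U\cos^2(\theta/2)$, and hence

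$$
\Gamma^2\ge\tfrac14Uw\sin^2\theta\ \ge K^2 . \tag{S7}
$$

Second, Eq. (S3) gives

$$
2\lambda_{1,2}=U-w\mp a-\sqrt{(S\mp b)^2+4T^2}.
$$

By Eq. (S2), $S\ge(U+w)c^2\ge U-w$, so $\lambda_1+\lambda_2\le U-w-S\le0$. We may therefore take $\kappa=-(\lambda_1+\lambda_2)/2$ in Eq. (S4), which gives $\Gamma\ge(\lambda_2-\lambda_1)/2$. Using $S+b\le2U+w$ and $U+T-\sqrt{U^2+T^2}\ge\ell$,

$$
\Gamma\ge\frac\ell2-\frac{U-a}2-\frac w4 .
$$

For $\eta=+1$ we have $a=U$, so the claim follows if $w\le\ell$. For $\eta=-1$ we have $U-a\le U\sin^2\theta\le w$, so it follows if $w\le\ell/3$.

Third, for the remaining $w$ we use Eq. (S6). With $0<w<U$,

$$
\frac{U^2(1-r^2)^2}{r^2}\le4w^2,\qquad U^2(1-r^2)\ge\tfrac34Uw .
$$

For $\eta=-1$ this gives $4(b^2-U^2r^2)\ge3Uw$.

For $\eta=+1$, either Eq. (S7) already gives the claim, or $U^2\sin^2\theta<\ell^2U/4w\le Uw/4$. In the latter case $4(b^2-U^2r^2)\ge2Uw$.

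In both cases

$$
F(\ell^2/4)\le f(w)=\frac{\ell^4}{16}+\ell^2(w^2+T^2)-\nu T^2Uw,\qquad w_0\le w\le U,
$$

with $(\nu,w_0)=(3,\ell/3)$ or $(2,\ell)$. The inequalities $\ell^2(U^2+T^2)\le U^2T^2$ and $\ell^4\le U^2T^2$ give $f(U)<0$. The relation

$$
T^2U\ell=\ell^2T^2+\ell^2UT\ge\ell^2T^2+\ell^4
$$

gives $f(w_0)<0$. Since $f$ is convex, $F(\ell^2/4)<0$, and so $\Gamma>\ell/4$. This proves Eq. (2).

### Band-edge rates and stability regions

At $X$ we have $T(\mathbf q\pm\mathbf p)=\mp2J(\sin p_x+\sin p_y)$. Equation (S3) therefore covers *all* modes, with $T$ ranging over $[0,4J]$. After exchanging the sublattices for E, both states have $a=b=U$, $w=D$, $S=U+D$ and $R=S^2-U^2$. With $y=\kappa-D$,

$$
\begin{aligned}
\mathrm{tr}L_1L_2&=\kappa(\kappa+2U)+y^2+2T^2>0,\\
\det L_1L_2&=(\kappa y-T^2)\big[(\kappa+2U)y-T^2\big].
\end{aligned}
$$

Growth occurs only if the discriminant $F(0)$ is negative or the determinant is negative. The second case requires $y>0$. Define

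$$
\Phi(\gamma)=\gamma(\gamma+R+4T^2)-4T^2U^2 .
$$

Its positive root $\gamma_*$ is less than $U^2$, increases with $T$, and equals $4\Gamma_X^2$ at $T=4J$.

If $F(0)<0$, then $\omega_2=\omega_1^*$, and $\gamma=4(\mathrm{Im}\,\omega_1)^2$ is a root of $F$. With $Z=\gamma+S^2+4T^2>U^2$, completing the square in Eq. (S5) gives

$$
F(\gamma)=Z\Big(\rho-\frac{SU^2}{Z}\Big)^2+\frac{Z-U^2}{Z}\,\Phi(\gamma).
$$

Thus $\gamma\le\gamma_*$, with equality when $\rho=SU^2/Z$, that is, when $\kappa=(D^2-\gamma_*)/2S$. This $\kappa$ is nonnegative exactly when

$$
\Phi(D^2)=2S\,[D^3-2T^2(U-D)]\ge0 .
$$

If the determinant is negative, put $\omega=i\sigma$ with $\sigma>0$. The characteristic equation becomes

$$
(\sigma^2+y^2+Sy-T^2)^2+\sigma^2(R+4T^2)=U^2y^2 .
$$

The first bracket is less than $Uy$. Since $S>U$ and $y>0$, this forces $y^2+\sigma^2<T^2$. Hence $\gamma=4\sigma^2$ satisfies $\gamma(R+4T^2+U^2)<4T^2U^2$. It follows that $\gamma<U^2$ and $\Phi(\gamma)<0$, so these modes grow more slowly than $\Gamma_X$. Taking $T=4J$ proves Eq. (3) and its equality condition.

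With an axial lattice, the L state has $\rho=\Delta+2\kappa\in[\Delta,\Delta+2W]$. The discriminant

$$
F(0)=(\rho S-U^2)^2-4T^2(U^2-\rho^2)
$$

is negative on an interval of $\rho$ that grows with $T$. At $T=4J$ its endpoints are

$$
\rho_\pm=\frac{U^2S\pm8JU\sqrt{R+64J^2}}{S^2+64J^2}.
$$

The interval contains $U^2/S$, and $\Delta<U^2/S<U$. If $\Delta+2W>\rho_-$, the allowed range of $\rho$ meets it and the state is unstable.

If $\Delta+2W\le\rho_-$, then $F(0)\ge0$ for every mode. Moreover $\kappa<D/2$, so $y<0$ and the determinant is nonnegative. All frequencies are then real. This proves Eq. (4). Finally, $\rho_-<U^2/S$ gives $W<D^2/2S<U/4$.

### Trapped tubes

Let $h_0$ be the axial oscillator Hamiltonian, and let $\varphi(z)>0$ be the GP ground state of one tube. Put $P=g_1\varphi^2$, so that $(h_0+P)\varphi=U\varphi$. Placing $\varphi$ on the $A$ tubes with the Bloch phases of $X$ gives an exact stationary state. Evaluating the equation at the maximum of $\varphi$ shows that $P\le U$. The operators are now

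$$
L_1=\begin{pmatrix}h_0+P-U&-T\\-T&h_0-D\end{pmatrix},\qquad L_2=L_1+\begin{pmatrix}2P&0\\0&0\end{pmatrix}.
$$

Let $N_0$ be the number of levels below $D$. Since $h_0+3P-U>0$, the count $n(L_2)$ equals that of the Schur complement $h_0-D-T^2(h_0+3P-U)^{-1}$, which decreases with $T$. Hence $n(L_2)=N_0$ up to the first value $T_1>0$ at which $L_2$ is singular.

Suppose $T_1>4J$. Replacing $P-U$ by zero can only raise $L_1$, and it leaves one negative eigenvalue for each level with $\varepsilon_n(\varepsilon_n-D)<T^2$. Equation (5) therefore gives $n(L_1)\ge N_0+1$ at $T=4J$.

Suppose instead $T_1\le4J$. At $T_1$ the nonpositive spectral subspace of $L_2$ has dimension at least $N_0+1$. The form of $L_1$ is strictly negative on it, because a nonzero null vector of $L_2$ cannot have zero $A$ component. So $n(L_1)\ge N_0+1$ at $T_1$, and also slightly below it.

In both cases $n(L_1)>n(L_2)$ for an allowed $T$ with $L_2$ invertible, and the state is unstable.

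### Lattices of arbitrary depth

As in Ref. [11], we use the axial wavenumber as a free parameter. A perturbation $f(x,y,t)\cos k_zz$ obeys

$$
\partial_tf=-i(\mathcal L+\kappa)f,\qquad \mathcal Lf=Hf+g\big(|\psi|^2f+\psi^2f^*\big).
$$

For real $\psi$, the operator $\mathcal L$ splits into $L_1=H$ and $L_2=H+2g\psi^2$, acting on the imaginary and real parts of $f$.

For (a), $\psi^2$ is periodic, so we may take $f$ periodic. The lowest periodic eigenfunction of $H$ is positive, and it remains the ground state on the doubled cell. On that cell $\psi$ is a sign-changing eigenfunction with eigenvalue zero, so $\lambda_1<0$. Also $\lambda_2>\lambda_1$ strictly. Equation (S4) gives $\Gamma>0$.

For (b), take $f$ with the same quasimomentum as $\psi$. The operator $\mathcal L$ is self-adjoint for the real inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$. We use a parity argument of the kind in Ref. [15].

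A mode growing at real rate $\sigma$ is a null vector of $\mathcal N=\mathcal L+\kappa-i\sigma$. Fix $\kappa>0$ with $\mathcal L+\kappa$ invertible, and choose $C>\kappa$ with $\mathcal L+C>0$. The operator $\mathcal N(\mathcal L+C)^{-1}$ is the identity plus a compact operator. Its Leray-Schauder degree is constant along paths of invertible operators, and equals $(-1)^{n(\mathcal L+\kappa)}$ at $\sigma=0$.

Pairing $\mathcal Nf$ with $if$ shows that $\mathcal N$ is invertible for $\sigma>g\|\psi\|_\infty^2$. Pairing with $f$ shows that it is invertible at $\kappa=C$ for every $\sigma$. If $\psi$ is stable, we can therefore raise $\sigma$, move $\kappa$ to $C$, and lower $\sigma$ to zero, reaching the identity through invertible operators. So $n(\mathcal L+\kappa)$ is even for every such $\kappa$. Every negative eigenvalue of $\mathcal L$ at a stable state thus has even multiplicity.

Along a sheet no eigenvalue crosses zero. The monic polynomial $Q$ whose roots are the negative eigenvalues of $\mathcal L$ therefore has fixed degree, and its coefficients are real-analytic by the Riesz projection formula. At a stable state $Q$ is the square of a monic polynomial.

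For odd degree this is impossible. For even degree it imposes polynomial equations on the coefficients, since the leading half of them determines the square root. At the real state in (b), the lowest eigenvalue of $\mathcal L$ is that of $H$ and is simple, so at least one of these equations fails. The stable states lie in the zero set of a nonzero analytic function on a connected manifold, and that set has measure zero.

It remains to check the hypotheses for the lattice of Refs. [4,5]. Take $x$ along the band-edge quasimomentum, with period $d$ and an $A$ site at the origin. The potential is even in $x$. The band-edge loop state is real, even, antiperiodic in $x$, and positive between its nodal lines $x=\pm d/2$, which pass through the $B$ sites. Statement (a) applies directly.

The antiperiodic problem splits into even and odd sectors. Each is a Dirichlet-Neumann problem on a half cell, with a simple, positive ground state. The loop state is the even ground state, so $H\ge0$ in that sector. Because the loop state is not the lowest state at $X$, Eq. (S1) shows that $H$ has a negative eigenvalue. The lowest eigenvalue of $H$ is then the odd ground state, which is negative and simple, as (b) requires.
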